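\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Znum}{\mathbb{Z}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\mb}[1]{\mathbf{#1}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Construction of Block-Circulant Hadamard Matrices from Golay Complementary Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Du and Jiang proved that every odd $m$ admits a block-circulant Hadamard matrix of order $2^tm$ and block size $2^{t-2}$, with $t=6\lfloor\frac1{40}\log_2m\rfloor+10$. Their proof combines sequences over signed symmetric groups with two large computer verifications. In this work, we replace the signed-group argument by a single matrix construction. It gives, without a computer, the exponent $t=8k+10$ whenever $m<4^{k^2+k+4}$, and hence a self-contained proof of their theorem for all $m\ge2^{1440}$. For smaller $m$ the same construction gives the theorem with its exact constants, but there we still have to quote one of their two verifications.
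\end{abstract}

\section{Introduction}
Sequences whose aperiodic autocorrelations cancel at every nonzero shift form a Golay complementary sequence (GCS) set \cite{golay}. Such sets are the main source of asymptotic results on the Hadamard conjecture. These results provide, for each odd $m$, an exponent $t$ for which $2^tm$ is the order of a Hadamard matrix.

Seberry \cite{seberry} obtained $t$ of size about $2\log_2m$. The coefficient of $\log_2m$ was lowered by Craigen \cite{craigen95}, by Craigen, Holzmann and Kharaghani \cite{chk97}, and by Livinskyi \cite{livinskyi}. Du and Jiang \cite[Theorem 3]{dj} reached $t=6\lfloor\frac1{40}\log_2m\rfloor+10$, with block-circulant matrices. They rearrange GCS into quasi-symmetric periodic sequences, merge these one at a time over growing signed symmetric groups, and cover the digits of $m$ by two computer verifications, each over at least $2^{40}$ integers.

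Much slower growth of $t$ has since been announced. Kolpakov bounds the gaps between Hadamard orders near $x$ by $2^{O(3^{\log^*x})}$, and Young by $O(8^{\log^*x})$.\footnote{We know these two works only through the accounts in \cite[Section 2.2]{huang}, \cite[Section 5]{survey} and \cite{trade}. No result of theirs is used here.} The weaker bound $\exp(O(\sqrt{\log x}))$ is derived from Kolpakov's matrix operations in \cite[Lemma D.1]{trade}. In the forms just quoted, these bounds have unspecified constants, so they do not give the theorem of \cite{dj} for any specified $m$.

In this paper, we give a shorter route to that theorem. There are two contributions. First, one construction (Theorem \ref{thm:add}) adds up the lengths of any number of complementary matrices in a single step. It needs no signed groups, no quasi-symmetric sequences and no iteration. Second, its output has the same form as its input. Using it twice gives an explicit exponent of order $\sqrt{\log m}$, starting only from the Golay pairs of lengths $1$ and $3$.

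The result falls short of a fully independent proof. For $m\ge2^{1440}$ everything is proved below. For $m<2^{1440}$ we use one finite arithmetic statement, Proposition \ref{prop:table}, which was checked by computer in \cite{dj} and which we have neither reproved nor rerun. Nothing else is taken from \cite{dj}.

Notations: $\im=\sqrt{-1}$, and $\Znum_n$ is the group of integers modulo $n$. Matrices have entries in $\mathbb{C}[z^{1/2},z^{-1/2}]$. The matrix $\mb A^*$ is obtained from $\mb A$ by transposing, conjugating the coefficients and replacing each $z^e$ by $z^{-e}$. The Kronecker product is $\otimes$. For $v$ a power of $2$, $\mb H_v$ is the Sylvester matrix of order $v$, a Kronecker power of $\mb H_2=\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$. Sums and multiples of sets of integers are taken elementwise.

\section{Preliminaries}
Section \ref{sec:families} puts GCS sets in matrix form, and Section \ref{sec:standard} proves two standard facts about that form.

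\subsection{GCS Sets and Complementary Families}\label{sec:families}
A \emph{$4$-phase sequence} of length $n$ is a polynomial $\sum_{e=0}^{n-1}a_ez^e$ with all $a_e\in\{\pm1,\pm\im\}$. The sequence of length $0$ is the zero polynomial. Sequences $a_1,\dots,a_L$ form a GCS set if $\sum_l a_la_l^*$ is constant, in which case it is the sum of their lengths. A \emph{Golay number} is the common length $g\ge1$ of the two sequences of a GCS pair. The pairs $\{1,1\}$ and $\{1+z-z^2,\ 1+\im z+z^2\}$ show that $1$ and $3$ are Golay numbers.

\begin{Definition}
Let $v\ge2$ be a power of $2$. For $1\le i\le r$, let $\mb A_i$ be a $v\times v$ matrix whose entries are $4$-phase sequences of length $n_i\ge0$, and put $n=\sum_in_i$. These matrices are a \emph{complementary family} of order $v$ and length $n$ if there are scalar Laurent polynomials $\rho_i$ with
\begin{equation}
\mb A_i\mb A_i^*=\rho_i\mb I,\qquad \rho_1+\dots+\rho_r=vn.
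\end{equation}
A family with one member is a \emph{complete complementary code} (CCC).
\end{Definition}

We also have $\mb A_i^*\mb A_i=\rho_i\mb I$, because $\mb A_i$ is either zero or invertible over the field of fractions. Listing two families of the same order together gives a family whose length is the sum of their lengths.

Two sequences $a,b$ of length $n$ give the matrix
\begin{equation}\label{eq:pair}
\mb A=\begin{bmatrix}a&b\\-z^{n-1}b^*&z^{n-1}a^*\end{bmatrix},\qquad \mb A\mb A^*=(aa^*+bb^*)\mb I.
\end{equation}
Thus a GCS set with lengths $n_1,n_1,\dots,n_r,n_r$ gives a family of order $2$ and length $\sum_in_i$ with $r$ members. In particular, every Golay number is the length of a CCC of order $2$.

\subsection{Products and Hadamard Matrices}\label{sec:standard}
The first lemma is the usual paraunitary product; see, e.g., \cite{wang}.

\begin{lemma}\label{lem:mult}
Suppose there are a family of length $n$ with $r$ members and a CCC of length $b\ge1$, both of order $v$. Then there is a family of order $v$ and length $vbn$ with $r$ members.
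\end{lemma}
\begin{proof}
Let $\mb B$ be the CCC, and replace each member $\mb A_i$ by
\[
\mb C_i=\mb A_i(z^{vb})\,\diag(1,z^b,\dots,z^{(v-1)b})\,\mb B(z).
\]
The exponents in an entry of $\mb C_i$ are $vbe+bj+f$ with $0\le e<n_i$, $0\le j<v$ and $0\le f<b$. They run once through $0,\dots,vbn_i-1$. Moreover $\mb C_i\mb C_i^*=vb\,\rho_i(z^{vb})\mb I$, and these scalars add up to $v\cdot vbn$.
\end{proof}

Taking $\mb B=\mb H_2$ shows that the length of a family of order $2$ can always be doubled.

A Hadamard matrix of order $N$ is an $N\times N$ matrix $\mb H$ with entries $\pm1$ and $\mb H\mb H^T=N\mb I$. It is \emph{block-circulant} if it is an $n\times n$ array of square blocks in which block $(i,j)$ depends only on $j-i$ modulo $n$.

\begin{lemma}\label{lem:had}
A CCC of order $w$ and length $n\ge1$ gives a block-circulant Hadamard matrix of order $2wn$ with block size $2w$.
\end{lemma}
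\begin{proof}
Write the CCC as $\sum_{e=0}^{n-1}\mb C_ez^e$, and let $\mb S$ be the cyclic shift matrix of order $n$. The block-circulant matrix $\mb K=(1+\im)\sum_e\mb S^e\otimes\mb C_e$ has entries $\pm1\pm\im$. Since $\mb S^T=\mb S^{-1}$, it satisfies $\mb K\mb K^*=2wn\mb I$. Replace each entry $\alpha+\im\beta$ by $\left[\begin{smallmatrix}\alpha&-\beta\\\beta&\alpha\end{smallmatrix}\right]$. This replacement is a ring homomorphism that takes conjugation to transposition, so the result is the required matrix.
\end{proof}

\section{Construction of CCC from Complementary Families}\label{sec:ccc}
In this section, we first merge a family into one CCC, and then build families of every even length with few members.

\subsection{Adding Up the Lengths}
\begin{theorem}\label{thm:add}
A complementary family of order $v$ and length $n\ge1$ with $r$ members gives a CCC of order $w=\frac12(2v)^r$ and length $2n$.
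\end{theorem}

\begin{proof}
We construct a sparse matrix with orthogonal rows and then remove its zeros.

\emph{The sparse matrix.} Split $\{\frac12,\frac32,\dots,n-\frac12\}$ into consecutive runs $\Ecal_1,\dots,\Ecal_r$ of sizes $n_1,\dots,n_r$. Multiply the rows of $\mb A_i$ by powers of $z$ so that each entry in the upper half has exponent set $\Ecal_i$ and each entry in the lower half has exponent set $-\Ecal_i$. The resulting matrix $\mb B_i$ satisfies $\mb B_i\mb B_i^*=\mb B_i^*\mb B_i=\rho_i\mb I$. Put
\begin{equation}\label{eq:M}
\mb X_i=\begin{bmatrix}\mb 0&\mb B_i\\\mb B_i^*&\mb 0\end{bmatrix},\quad
\mb Z=\begin{bmatrix}\mb I_v&\mb 0\\\mb 0&-\mb I_v\end{bmatrix},\quad
\mb M=\sum_{i=1}^r\mb Z^{\otimes(i-1)}\otimes\mb X_i\otimes\mb I_{2v}^{\otimes(r-i)}.
\end{equation}
Since $\mb X_i\mb Z=-\mb Z\mb X_i$, the summands of $\mb M$ anticommute. Since $\mb X_i^*=\mb X_i$ and $\mb X_i^2=\rho_i\mb I$, it follows that $\mb M\mb M^*=\mb M^2=vn\mb I$.

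Index the rows and columns of $\mb X_i$ lexicographically by $(s,x,y)\in\Znum_2\times\Znum_2\times\Znum_{v/2}$. The entry in row $(s,x,y)$ and column $(s',x',y')$ vanishes if $s=s'$. Otherwise its exponent set is
\begin{equation}\label{eq:supp}
(-1)^x\Ecal_i\quad\text{if }s=0,\qquad\qquad -(-1)^{x'}\Ecal_i\quad\text{if }s=1.
\end{equation}
The indices of $\mb M$ are then triples $(\mb s,\mb x,\mb y)$ of vectors with $r$ coordinates. The $i$-th summand of $\mb M$ flips $s_i$ and leaves the coordinates $j\ne i$ unchanged. Let $\mb N$ be the $w\times w$ submatrix on the rows with $\sum_js_j$ even and the columns with $\sum_js_j$ odd. It contains all nonzero entries of these rows, so $\mb N\mb N^*=vn\mb I$.

\emph{Pairs and colors.} Pair the row $(\mb s,\mb x,\mb y)$ of $\mb N$ with the row $(\mb s,\mb x+\mb 1,\mb y)$, where $\mb 1=(1,\dots,1)$. Give the column $(\mb s',\mb x',\mb y')$ the color
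\begin{equation}\label{eq:color}
\Big(\sum_js'_jx'_j,\ \sum_jy'_j\Big)\in\Znum_2\times\Znum_{v/2}.
\end{equation}
As $\mb s'\neq\mb 0$, each of the $v$ colors is given to exactly $w/v$ columns.

We claim that, for each pair of rows, each color and each $e\in\{\pm\frac12,\dots,\pm(n-\frac12)\}$, the power $z^e$ occurs in exactly one entry lying in these two rows and in a column of this color. Let $e\in\Ecal_i\cup-\Ecal_i$. Only the $i$-th summand of $\mb M$ contains $z^e$, and \eqref{eq:supp} leaves two cases.
\begin{enumerate}
\item Suppose $s_i=0$. The two rows differ in $x_i$, so $z^e$ occurs in just one of them. There it occurs in $v$ columns, with $s'_i=1$ and $(x'_i,y'_i)$ arbitrary. Their colors are a fixed element plus $(x'_i,y'_i)$, so every color appears once.
\item Suppose $s_i=1$. In each row $z^e$ occurs in $v/2$ columns, with $s'_i=0$, with $x'_i$ determined by the sign of $e$, and with $y'_i$ arbitrary. In each row the second component of the color therefore takes every value once. The first component is $\sum_{j\ne i}s_jx_j$ in one row and $\sum_{j\ne i}s_j(x_j+1)$ in the other. These differ, because $\sum_{j\ne i}s_j$ is odd.
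\end{enumerate}
This proves the claim.

\emph{Removing the zeros.} Let $\mb P$ replace each pair of rows by their sum and difference, and let $\mb Q$ act as $\mb H_{w/v}$ on each color class of columns. Then $\mb P\mb P^T=2\mb I$ and $\mb Q\mb Q^T=(w/v)\mb I$. An entry of $\mb P\mb N\mb Q$ is a signed sum of all the entries of $\mb N$ in one pair of rows and one color class. By the claim, every entry of $\mb C=z^{n-1/2}\mb P\mb N\mb Q$ is a $4$-phase sequence of length $2n$. Finally, $\mb C\mb C^*=2\cdot vn\cdot(w/v)\mb I=w\cdot2n\,\mb I$.
\end{proof}

For example, if $v=2$ and $r=1$, then $\mb N=\mb B_1$ and $\mb Q=\mb I$. The construction is then Golay's doubling by concatenation.

\begin{remark}
Formula \eqref{eq:M} is the Jordan--Wigner construction \cite{jw}. Combining complementary sequences by signed groups or anticommuting matrices goes back to \cite{craigen95,chk97}. A recent short version is due to Verma \cite[Theorem 4.2]{verma}; it treats real scalar sequences, whereas we need $4$-phase sequences and matrices. Hadamard matrices acting on the classes of a partition were used by Das and Rajan \cite{das} to remove the zeros of complex orthogonal designs. What we add is the pairing and the coloring \eqref{eq:color}, which do this for members of unequal lengths.
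\end{remark}

Let $\Tcal(v,r)$ be the set of integers $N\ge0$ for which there is a family of order $v$ and length $2N$ with $r$ members. Zero members are allowed, so
\begin{equation}\label{eq:T}
0\in\Tcal(v,r)\subseteq\Tcal(v,r+1),\qquad \Tcal(v,r)+\Tcal(v,r')\subseteq\Tcal(v,r+r').
\end{equation}
Theorem \ref{thm:add} and Lemma \ref{lem:had} give the following corollary.

\begin{Corollary}\label{cor:had}
If $m\ge1$ belongs to $\Tcal(v,r)$, then there is a block-circulant Hadamard matrix of order $4m(2v)^r$ with block size $(2v)^r$.
\end{Corollary}

\subsection{Families of Arbitrary Even Length}
\begin{theorem}\label{thm:all}
For every integer $k\ge0$, all integers $N$ with $0\le N<4^{k^2+k+4}$ belong to $\Tcal(8,2k+2)$.
\end{theorem}

Put $\Scal=\Tcal(8,1)$. We use two properties of this set.
\begin{enumerate}
\item[(a)] \emph{Every nonnegative integer with at most two nonzero digits in base $4$ belongs to $\Scal$.} Indeed, by doubling the lengths $1$ and $3$ we obtain CCC of order $2$ and length $d4^j$ for all $0\le d\le3$ and $j\ge0$. Apply Theorem \ref{thm:add}, with $v=r=2$, to two of them.
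\item[(b)] \emph{If $s,s'\in\Scal$ are positive, then $16ss'\in\Scal$.} This is Lemma \ref{lem:mult} with $v=8$.
\end{enumerate}
To prove Theorem \ref{thm:all}, we first show that $\Scal$ has small gaps. The method is the classical one of Briggs for computing logarithms, in which each new factor corrects one more digit.

\begin{lemma}\label{lem:gap}
Let $k\ge1$ and $e_k=(k^2+5k-4)/2$. For every real $x\ge4^{e_k}$ there is $s\in\Scal$ with $s\le x<(1+4^{-k})s$.
\end{lemma}
\begin{proof}
For $k=1$ we have $x\ge4$. Keep the two leading base-$4$ digits of $x$ and replace the others by zeros. The resulting $s$ lies in $\Scal$ by (a), and $0\le x-s<s/4$.

Let $k\ge2$. Since $e_k-e_{k-1}=k+2$, induction gives $s'\in\Scal$ with $s'\le x/4^{k+2}<(1+4^{1-k})s'$. Hence $u=\lfloor x/(16s')\rfloor$ satisfies $4^k\le u\le4^k+3$, and $u\in\Scal$ by (a). By (b), $s=16s'u$ lies in $\Scal$, and $s\le x<(1+1/u)s\le(1+4^{-k})s$.
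\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By \eqref{eq:T}, it suffices to write $N$ as a sum of at most $2k+2$ elements of $\Scal$. For $k=0$, the number $N$ has at most four base-$4$ digits, and (a) applies.

Let $k\ge1$ and $f=k^2-k+4$. By induction, $2k$ summands suffice below $4^f$. Also $f-e_k=(k-3)(k-4)/2\ge0$, since $k$ is an integer. So whenever $N\ge4^f$, Lemma \ref{lem:gap} gives $s\in\Scal$ with $0\le N-s<4^{-k}N$. Starting from $N<4^{f+2k}$, at most two such subtractions bring $N$ below $4^f$.
\end{proof}

\begin{remark}
The plan of multiplying lengths at a fixed order and adding them through tensor products is not ours. It appears in \cite[Lemma D.1]{trade}, also with matrices of order $8$, and the operations are credited there to Kolpakov. We claim no novelty for the growth rate $\sqrt{\log m}$. The purpose of Theorem \ref{thm:all} is to obtain it with explicit constants from Theorem \ref{thm:add}.
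\end{remark}

\section{Asymptotic Existence of Hadamard Matrices}
We now derive the theorem of Du and Jiang.

\begin{theorem}[{\cite[Theorem 3]{dj}}]\label{thm:main}
Let $m$ be a positive odd integer and $t=6\lfloor\frac1{40}\log_2m\rfloor+10$. Then there is a block-circulant Hadamard matrix of order $2^tm$ with block size $2^{t-2}$.
\end{theorem}

Put $q=\lfloor\frac1{40}\log_2m\rfloor$, so that $m<2^{40(q+1)}$ and $t=6q+10$. Section \ref{sec:large} treats $q\ge36$, and Section \ref{sec:small} treats the remaining values.

\subsection{The Range $m\ge2^{1440}$}\label{sec:large}
\begin{Corollary}\label{cor:sqrt}
Let $k\ge0$ be an integer and $1\le m<4^{k^2+k+4}$. For every integer $t\ge8k+10$ there is a block-circulant Hadamard matrix of order $2^tm$ with block size $2^{t-2}$.
\end{Corollary}
\begin{proof}
For $t=8k+10$, combine Theorem \ref{thm:all} and Corollary \ref{cor:had}. Passing from $\mb H$ to $\mb H\otimes\mb H_2$ doubles both the order and the block size.
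\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $q\ge36$]
Take $k=\lfloor3q/4\rfloor$. Then $k\ge27$ and $4k\le3q\le4k+3$, so $8k+10\le t$ and
\[
3(k^2+k+4)-60(q+1)\ \ge\ 3k^2-77k-108=(k-27)(3k+4)\ \ge\ 0.
\]
Thus $m<4^{20(q+1)}\le4^{k^2+k+4}$, and Corollary \ref{cor:sqrt} applies.
\end{proof}

\begin{remark}\label{rem:70}
Corollary \ref{cor:sqrt} also proves Theorem \ref{thm:main} for every $m$, without a computer, if the constant $10$ is replaced by $70$. Take the least admissible $k$. If $k\ge1$, then $m\ge4^{k^2-k+4}$, so $q\ge(k^2-k-15)/20$ and $8k-6q\le-0.3k^2+8.3k+4.5<62$. As $8k-6q$ is even, it is at most $60$. This bound is trivial for $k=0$.
\end{remark}

\subsection{The Range $m<2^{1440}$}\label{sec:small}
Here we use two quoted facts. The first is that $5$, $11$ and $13$ are Golay numbers \cite{chk02}. The second is the outcome of a computer verification, recorded as $b_6^{(4)}\ge2^{40}$ in \cite[Table II]{dj}.

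\begin{Proposition}[\cite{dj}]\label{prop:table}
For every integer $1\le b\le2^{40}$ one can write
\begin{equation}
16b=\sum_{i=1}^{\alpha}g_ih_i+\sum_{j=1}^{\beta}(s_j+s'_j)u_j,\qquad\alpha+2\beta\le3,
\end{equation}
where $g_i,h_i,u_j$ are Golay numbers and, for each $j$, there is a $4$-phase GCS set with lengths $s_j,s_j,s'_j,s'_j$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} for $q\le35$]
By \eqref{eq:pair} and Lemma \ref{lem:mult}, a product of two Golay numbers lies in $\Tcal(2,1)$, and each term $(s_j+s'_j)u_j$ lies in $\Tcal(2,2)$. Proposition \ref{prop:table}, \eqref{eq:T} and repeated doubling therefore give
\begin{equation}\label{eq:digit}
2^{e}\cdot16b\in\Tcal(2,3)\qquad(e\ge0,\ 0\le b\le2^{40}).
\end{equation}
Each of $1,3,5,39,9,11,13,15$ is a product of two Golay numbers, and one of them, say $c$, is congruent to $m$ modulo $16$. Unless $m\in\{7,23\}$, we have $c\le m$. Expanding $(m-c)/16$ in base $2^{40}$ then gives
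\[
m=c+\sum_{j=0}^{q}2^{40j}\cdot16b_j,\qquad0\le b_j<2^{40},
\]
so $m\in\Tcal(2,3q+4)$ by \eqref{eq:T} and \eqref{eq:digit}. The numbers $7$ and $23$ are sums of at most four powers of $2$, so they lie in $\Tcal(2,4)$ as well. Corollary \ref{cor:had} now gives block size $4^{3q+4}=2^{t-2}$ and order $2^tm$.
\end{proof}

\begin{remark}
The last argument works for every $q$. A reader who accepts Proposition \ref{prop:table} can therefore skip Theorem \ref{thm:all} and Lemma \ref{lem:gap}. Compared with \cite{dj}, Theorem \ref{thm:add} replaces Theorems 4 and 5 there and the iteration that joins them, and the second verification, of $b_8^{(0)}$, is not needed. The intermediate object is also stronger: it is a CCC of length $4m$, whose orthogonality holds before reduction modulo $z^{4m}-1$.
\end{remark}

\section{Conclusions}
One construction turns a complementary family into a CCC, and hence into a block-circulant Hadamard matrix. It proves the theorem of Du and Jiang without a computer for $m\ge2^{1440}$, and for all $m$ with $70$ in place of $10$. Together with one of their numerical verifications, it proves the theorem as stated. We do not know how to avoid that verification in the remaining range, even for the assertion that $t=10$ suffices for all odd $m<2^{40}$.

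\begin{thebibliography}{99}
\bibitem{golay} M. J. E. Golay, ``Complementary series,'' \emph{IRE Trans. Inf. Theory}, vol. 7, pp. 82--87, 1961.
\bibitem{seberry} J. Seberry Wallis, ``On the existence of Hadamard matrices,'' \emph{J. Combin. Theory Ser. A}, vol. 21, pp. 188--195, 1976.
\bibitem{craigen95} R. Craigen, ``Signed groups, sequences, and the asymptotic existence of Hadamard matrices,'' \emph{J. Combin. Theory Ser. A}, vol. 71, pp. 241--254, 1995.
\bibitem{chk97} R. Craigen, W. H. Holzmann, and H. Kharaghani, ``On the asymptotic existence of complex Hadamard matrices,'' \emph{J. Combin. Des.}, vol. 5, pp. 319--327, 1997.
\bibitem{livinskyi} I. Livinskyi, ``Asymptotic existence of Hadamard matrices,'' M.Sc. thesis, University of Manitoba, 2012.
\bibitem{dj} C. Du and Y. Jiang, ``Golay complementary sequences of arbitrary length and asymptotic existence of Hadamard matrices,'' arXiv:2401.15381, 2024.
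\bibitem{huang} Y. Huang, ``The Tur\'an number of the $4$-uniform simplex and maximum simplicial cocycles,'' arXiv:2612.47403.
\bibitem{survey} D. \v{Z}. {\DJ}okovi\'c, I. S. Kotsireas, K. Kumar, P. \'O Cath\'ain, and J. Seberry, ``Skew and symmetric Hadamard matrices,'' arXiv:2612.12658, 2026.
\bibitem{trade} ``Prescribing the shortest trade in a simple game,'' arXiv:2612.39748, 2026.
\bibitem{wang} Z. Wang, G. Wu, and D. Ma, ``A new method to construct Golay complementary set by paraunitary matrices and Hadamard matrices,'' arXiv:1910.10302, 2019.
\bibitem{jw} P. Jordan and E. Wigner, ``\"Uber das Paulische \"Aquivalenzverbot,'' \emph{Z. Phys.}, vol. 47, pp. 631--651, 1928.
\bibitem{verma} H. Verma, ``Skew and symmetric Hadamard matrices with a prescribed odd part,'' arXiv:2612.27940, 2026.
\bibitem{das} S. Das and B. S. Rajan, ``Square complex orthogonal designs with no zero entry for any $2^m$ antennas,'' arXiv:0812.2458, 2008.
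\bibitem{chk02} R. Craigen, W. Holzmann, and H. Kharaghani, ``Complex Golay sequences: structure and applications,'' \emph{Discrete Math.}, vol. 252, pp. 73--89, 2002.
\end{thebibliography}

\end{document}
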